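# Roton line shapes beyond the local density approximation in a trapped dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dynamic structure factor at the roton edge of a harmonically trapped dipolar condensate from the three-dimensional Bogoliubov equations. For a smooth condensate in a pancake, triaxial or cigar trap of large aspect ratio $\lambda$, we obtain the line shape in closed form. Its relative error is at most $O(\lambda^{-1/2}\ln\lambda)$, uniformly through the roton minimum and as the roton gap closes. The local density approximation fails at leading order in this part of the spectrum. Its sharp edge is replaced by Airy fringes, which become a direction-dependent ladder of thresholds at the roton wavevector. Two of these thresholds determine the roton gap of the uniform gas.

---

The roton predicted for confined dipolar Bose-Einstein condensates (BECs) [1] has been observed through quench dynamics [2], Bragg spectroscopy [3] and density fluctuations [4,5]. In a harmonic trap the Bragg line is broadened, and the roton of the dense central region sits at its lower edge. Blakie, Baillie and Bisset [6] computed this response numerically for a round pancake. They also built a local density approximation (LDA) for it, following Ref. [7], which lost accuracy as the roton softened. Later work gave the bands of the uniform slab and tube [8,9]. Jona-Lasinio, Łakomy and Santos [10] requantized the local dispersion and obtained oscillator-like confined rotons, in qualitative agreement with numerics [11]. They did not calculate a Bragg line shape or an error bound, and the measurements of Ref. [3] were compared with full diagonalization. Triaxial traps were studied numerically at modest aspect ratios in Ref. [12], which left tight confinement open.

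In this paper we find the asymptotically exact Bragg spectrum at the roton edge. It is proportional to the local density of states of a quadratic Hamiltonian in momentum space, with coefficients fixed by the uniform gas. To our knowledge this is the first analytic line shape for trapped dipolar rotons that goes beyond the LDA and has a controlled error.

As in Ref. [6], the solution of the Gross-Pitaevskii equation (GPE) is our input. We state below the regularity that we assume of it. We then construct an approximate solution of the driven Bogoliubov-de Gennes (BdG) equations and bound its residual. No ansatz is made for the shape of the modes in the tight directions. The momentum-space oscillator picture is due to Ref. [10], and the band expansion is of the usual Born-Oppenheimer type [13]. Airy profiles of similar origin occur in the Franz-Keldysh effect [14] and in molecular absorption [15].

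For dipoles along $z$ the interaction has Fourier transform

$$\tilde U(\mathbf q)=g+g_{\rm dd}\left(3q_z^2/q^2-1\right),\tag{1}$$

and we write $\hat U$ for the corresponding convolution. The trap $V$ has $d$ weak axes, with coordinates $\mathbf r$, and $3-d$ tight axes, with coordinates $\mathbf x_\perp$. A pancake has $d=2$ and comparable frequencies $\omega_x\le\omega_y$. A cigar has $d=1$ and lies along $x$. We set $\hbar=m=\omega_z=1$ and let $\lambda=\omega_z/\omega_x\to\infty$ with $gn$ and $g_{\rm dd}n$ of order one, where $n$ is the central areal or linear density. (In the notation of Ref. [6], $D\propto\lambda^{3/2}$.) We rescale the field so that $n\sim1$. The condensate $\psi>0$ is then normalized to $N\sim\lambda^d$ and obeys

$$L\psi=0,\qquad L=-\tfrac12\nabla^2+Q,\qquad Q=V+\hat U\psi^2-\mu .\tag{2}$$

Consider first the uniform slab or tube. At a wavevector $\mathbf k$ along the free axes, the squared excitation frequencies are the eigenvalues of the transverse operator

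$$\mathcal A=\big[\mathcal L+2\psi\,\tilde U(\mathbf k,\mathbf p_\perp)\,\psi\big]\mathcal L,\qquad \mathcal L=\tfrac12k^2-\tfrac12\nabla_\perp^2+Q,\tag{3}$$

where $\mathbf p_\perp=-i\nabla_\perp$. This operator is self-adjoint in the product $\langle f,\mathcal Lf'\rangle$. Let $w(k)$ be its lowest eigenvalue and $\Pi$ the corresponding projector. Then $Z=\langle\Pi\psi,\mathcal L\Pi\psi\rangle$ is the part of the $f$-sum $nk^2/2$ carried by the lowest band. Unlike the frequency $\epsilon=\sqrt w$, both $w$ and $Z$ remain smooth when the roton reaches zero energy.

Since $\mathcal L\psi=\tfrac12k^2\psi$, the Rayleigh quotient of $\mathcal A$ at $\psi$ is $k^4/4+k^2\langle\psi^2,\tilde U\psi^2\rangle/n$. This is the squared frequency used in the LDA of Ref. [6], and it strictly exceeds $w$. Equality would require $\tilde U(\mathbf k,\mathbf p_\perp)\psi^2$ to be constant, and hence zero, whereas $\tilde U$ vanishes only on a set of measure zero. That LDA therefore misplaces the edge by an amount that survives as $\lambda\to\infty$. Numerically, the same approximation shifts the critical density of a purely dipolar slab by 3% [8]. We use the exact band throughout.

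In the trap, the BdG equations for $f_j^\pm=u_j\pm v_j$ are $Lf_j^-=\omega_jf_j^+$ and $(L+2\psi\hat U\psi)f_j^+=\omega_jf_j^-$, with $\langle f_j^-,f_j^+\rangle=1$. Thus the $\omega_j^2$ are the eigenvalues of

$$A=(L+2\psi\hat U\psi)L,\tag{4}$$

which is self-adjoint for the norm $\|f\|^2=\langle f,Lf\rangle$ once the null vector $\psi$ is factored out. The dynamic structure factor [7] is $S(\mathbf k,\omega)=2G(\omega^2)/N$, where

$$G(E)=\sum_j\omega_j\,\big|\langle f_j^+,e^{i\mathbf k\cdot\mathbf r}\psi\rangle\big|^2\,\delta(E-\omega_j^2)\tag{5}$$

is the spectral density of $A$ in the vector $e^{i\mathbf k\cdot\mathbf r}\psi$. This spectral density is defined even if the condensate is unstable.

Inserting the trapped $\psi$ and $Q$ at fixed $\mathbf R=\mathbf r/\lambda$ into Eq. (3) defines a local band $w(\mathbf R,k)$. We write $w_0$, $w'$ and $w''$ for this band and its $k$ derivatives at $\mathbf R=0$, where we also evaluate $Z$ and the matrix $K=\nabla_{\mathbf r}\nabla_{\mathbf r}w$. We assume the following, with constants $c$, $C$ and $R_0$ independent of $\lambda$.

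(i) In a core $|\mathbf R|\le R_0$, $\psi$ and $Q$ are even, smooth functions of $\mathbf R$, with bounds on their derivatives that do not depend on $\lambda$.

(ii) Everywhere, $\psi$ and its derivatives are bounded, and they decay rapidly in $\mathbf x_\perp$ and outside the cloud. For any derivative $\partial$ that involves $\mathbf r$, we have $\partial Q=O(1/\lambda)$ and $\int|\partial\psi|^2\le CN\lambda^{-2}\ln\lambda$. These bounds allow for polynomial weights in $\mathbf x_\perp$ and $\mathbf R$.

(iii) $\mathcal L\ge c$, $Z\ge c$, and the lowest band is simple and isolated in the core. The roton is confined, in the sense that $w(\mathbf R,k)-w_0\ge c\min(R^2,1)$. The wavevector lies in a bounded range away from zero and from the maxon, so that $|w'|+\max(w'',0)\ge c$.

Conditions (i) and (ii) are the standard Thomas-Fermi description along the weak axes, with the logarithm coming from the surface [16]. We do not prove them from the GPE, and they exclude biconcave [17] and supersolid states. Condition (iii) is the confinement found in Ref. [10], and it can be checked on the transverse problem (3). In the quasi-two-dimensional approximation the confinement inequality holds exactly where $S(k)>1$.

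In the Thomas-Fermi description the coefficients are those of the uniform gas. For a pancake, $\tilde U=g+2g_{\rm dd}-3g_{\rm dd}q_\rho^2/q^2$. On a slowly varying density the last term produces the potential $-\frac32g_{\rm dd}(-\nabla_{\mathbf r}^2)^{1/2}n(\mathbf r)=O(1/\lambda)$, which is independent of $z$ up to $O(\lambda^{-2})$. For a cigar the nonlocal correction is $O(\lambda^{-2}\ln\lambda)$. Hence $w_0$ is the uniform band at the actual central density, and to relative order $1/\lambda$

$$K_{ab}=|\partial_\mu w|\,\omega_a^2\,\delta_{ab}.\tag{6}$$

To state our main result, let $p_1$ be the component of $\mathbf p=-i\nabla_{\mathbf r}$ along $\mathbf k$, put $\alpha=\max(w'',0)$, and define

$$H=w'p_1+\tfrac12\alpha p_1^2+\tfrac12\mathbf r\cdot K\mathbf r,\qquad \mathcal D(E)=(2\pi)^d\langle\mathbf p=0|\delta(E-H)|\mathbf p=0\rangle .\tag{7}$$

The width of the edge in $\omega^2$ and the size of the region that produces it are

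$$\Delta=\lambda^{-1}+(|w'|/\lambda)^{2/3},\qquad \ell=\lambda\sqrt\Delta .\tag{8}$$

Under (i)–(iii), for $\zeta$ in any compact subset of the upper half plane,

$$\int\frac{G(w_0+E)\,dE}{|E-\Delta\zeta|^2}=Z\int\frac{\mathcal D(E)\,dE}{|E-\Delta\zeta|^2}\left[1+O\!\left(\frac{\ln\lambda}{\ell}\right)\right].\tag{9}$$

The error is uniform in $\mathbf k$ and in $w_0$, including $w_0\le0$. It is $O(\lambda^{-1/2}\ln\lambda)$ at the roton minimum. Where $|w'|\ge c$ it improves to $O(\lambda^{-2/3}\ln\lambda)$, and there Eq. (9) also holds with $\alpha=0$.

Equation (9) compares two spectra at a Lorentzian resolution that can be any fixed fraction of $\Delta$. Letting this fraction go to zero after $\lambda\to\infty$ gives, in the sense of distributions,

$$S(\mathbf k,\omega)\simeq\frac{2Z}{N}\,\mathcal D(\omega^2-w_0).\tag{10}$$

An LDA with exact bands corresponds to dropping $p_1$ from $H$. That gives a step of height $2\pi/\sqrt{\det K}$ in a pancake and an $E^{-1/2}$ divergence in a cigar. The true shapes differ from these at leading order.

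On the slopes of the roton we set $\alpha=0$ and write $K_1=\hat{\mathbf k}\cdot K\hat{\mathbf k}$. The constant function then evolves as

$$e^{-iHt}1=\exp\Big[-\frac i2\int_0^t(\mathbf r-w'\tau\hat{\mathbf k})\cdot K(\mathbf r-w'\tau\hat{\mathbf k})\,d\tau\Big].$$

Its integral over $\mathbf r$ is the LDA value multiplied by $e^{-i(\gamma t)^3/3}$, with $\gamma=\frac12(K_1w'^2)^{1/3}$. The spectrum is therefore the LDA spectrum convolved with $\gamma^{-1}{\rm Ai}(-E/\gamma)$. For a pancake,

$$\mathcal D(E)=\frac{2\pi}{\sqrt{\det K}}\int_{-E/\gamma}^{\infty}{\rm Ai}(x)\,dx .\tag{11}$$

For a cigar, $H$ in momentum space describes a particle in a linear potential. Its energy-normalized eigenfunctions give

$$\mathcal D(E)=\frac{2\pi|w'|}{\gamma_1^2}\,{\rm Ai}^2(-E/\gamma_1),\qquad\gamma_1=4^{1/3}\gamma .\tag{12}$$

The frequency scale of both profiles is $\Gamma=\gamma/2\epsilon$. In a pancake the uniform-gas frequency $\epsilon$ lies where the signal reaches one third of the plateau. The first maximum lies $2.34\,\Gamma$ higher and overshoots the plateau by 27%. In a cigar the peak lies $1.62\,\Gamma$ above $\epsilon$. Reading the dispersion from the peak therefore incurs an error of order $\lambda^{-2/3}$.

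Near the roton minimum $k_r$ we keep $\alpha>0$. Motion along $\mathbf k$ is then harmonic, with levels

$$E_\nu=(\nu+\tfrac12)\Omega-\frac{w'^2}{2\alpha},\qquad\Omega=\sqrt{\alpha K_1}.\tag{13}$$

The eigenfunctions are $Y_\nu(p_1+w'/\alpha)$, where the $Y_\nu$ are normalized oscillator functions of width $1/l_*$ and $l_*=(\alpha/K_1)^{1/4}$. In a pancake the coordinate $r_2$ across $\mathbf k$ commutes with $H$. Completing the square in $r_1$ changes only the phase of $Y_\nu$ and leaves an energy $\frac12K_2r_2^2$, with $K_2=\det K/K_1$. Integrating over $r_2$, we find

$$\mathcal D(E)=2\pi\sum_{\nu\ge0}\big|Y_\nu(w'/\alpha)\big|^2\times\begin{cases}\delta(E-E_\nu),&d=1,\\[4pt] \Theta(E-E_\nu)\sqrt{\dfrac{2}{K_2(E-E_\nu)}},&d=2,\end{cases}\tag{14}$$

where $\Theta$ is the unit step. This formula holds wherever $w''>0$, so it covers the whole crossover to the Airy profiles, which takes place at $|k-k_r|\sim\lambda^{-1/2}$.

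The rungs of this ladder are equally spaced in $\omega^2$, rather than in $\omega$, and they remain regular as the gap closes. At $k=k_r$ the odd rungs are dark. The bright ones start at frequencies $\varpi_\nu$ given by $\varpi_\nu^2=w_r+(\nu+\frac12)\Omega$, where $w_r=w(k_r)$. The first two give

$$w_r=\tfrac14\left(5\varpi_0^2-\varpi_2^2\right).\tag{15}$$

This removes the $O(1/\lambda)$ trap shift from the squared roton gap without knowledge of the interactions or the density.

In a triaxial pancake, let $\theta$ be the angle between $\mathbf k$ and the $x$ axis. Equation (6) gives

$$\varpi_0^2(\theta)=w_r+\tfrac12\sqrt{\alpha|\partial_\mu w|}\;\omega_\theta,\qquad\omega_\theta^2=\omega_x^2\cos^2\theta+\omega_y^2\sin^2\theta .\tag{16}$$

The LDA edge is isotropic, but the true edge closes first along the weakest axis. If $\varpi_0^2(0)<-c/\lambda$, then for large $\lambda$ Eq. (9) forces $G$ to have weight at negative $\omega^2$, and the condensate is dynamically unstable. We do not prove the converse.

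We now derive Eq. (9). Put $\xi=w_0+\Delta\zeta$ and $A_k=e^{-i\mathbf k\cdot\mathbf r}Ae^{i\mathbf k\cdot\mathbf r}$, and transform the norm in the same way. The left side of Eq. (9) is $\|(A_k-\xi)^{-1}\psi\|^2$. By self-adjointness, any trial function $\Psi$ satisfies

$$\big\|(A_k-\xi)^{-1}\psi-\Psi\big\|\le\frac{\|(A_k-\xi)\Psi-\psi\|}{\Delta\,{\rm Im}\,\zeta}.\tag{17}$$

We use the scaled position $\mathbf s=\mathbf r/\ell$, so that $\mathbf R=\sqrt\Delta\,\mathbf s$, and write $\langle s\rangle=(1+s^2)^{1/2}$. Equation (8) implies

$$|w'|\le\ell\Delta,\qquad\ell^2\Delta\ge1,\qquad\Delta\le C/\ell .\tag{18}$$

The first step is to solve the model problem. Write $H/\Delta=W+T$, where $W=\frac12\lambda^2\mathbf s\cdot K\mathbf s$. By Eq. (18), $T$ consists of first and second $s$ derivatives with bounded coefficients. Let $F_0=1/(W-\zeta)$, and let $F_*$ be the square-integrable solution of $(W+T-\zeta)F_*=1$. Iteration gives

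$$F_*=\sum_{j=0}^{J}(-F_0T)^jF_0-i\int_0^\infty dt\,e^{i\zeta t}e^{-i(W+T)t}\,T(-F_0T)^JF_0 .\tag{19}$$

Each factor $F_0T$ adds three powers to the decay at large $s$. Because $\alpha\ge0$ and $K>0$, the Heisenberg position and momentum are affine in their initial values, with coefficients $O(1+t^2)$. Since $e^{i\zeta t}$ decays exponentially, the integral has bounded position and momentum moments to any chosen order once $J$ is large enough. Sobolev's inequality turns these into pointwise bounds. Thus, for all the finitely many orders $j$ that we need,

$$F_*=F_0+F_1,\qquad|\partial_s^jF_1|\le C\langle s\rangle^{-5-j}.\tag{20}$$

The second step is to lift this solution to three dimensions. In the core define

$$\tilde W=\frac{w(\mathbf R,k)-w_0}{\Delta},\qquad\tilde F_0=\frac1{\tilde W-\zeta},\qquad F=\tilde F_0+F_1 .$$

Evenness gives $\tilde W-W=O(\Delta s^4)$. Together with (iii), this yields

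$$\partial_s^j(\tilde F_0-F_0)=O(\Delta\langle s\rangle^{-j}),\qquad p^jF=O(\ell^{-j}\langle s\rangle^{-2-j}).\tag{21}$$

Let $\chi(\mathbf R)$ be a smooth, even cutoff supported in the core and equal to one for $R\le R_0/2$. The function $\phi=\chi\,\Pi(\mathbf R,\mathbf k)\psi$ obeys $\mathcal A\phi=w\phi$. With subscripts $a,b$ denoting derivatives in $k_a,k_b$, and repeated indices summed, we take $\Psi=\Psi_1+\Psi_2$, where

$$\Psi_1=\frac1\Delta\Big(\phi+\phi_ap_a+\tfrac12\phi_{ab}p_ap_b\Big)F,\qquad\Psi_2=(\mathcal A-\xi)^{-1}(\psi-\phi).\tag{22}$$

The third step is to bound the residual of $\Psi_1$. We call a term *small* if it is $O(\ell^{-1}\langle s\rangle^{-1})$ in the core, or has no larger norm than such a term. Its squared norm is then at most

$$C\ell^{d-2}\int_{s\le R_0/\sqrt\Delta}\frac{d^ds}{\langle s\rangle^2}\le C\ell^{d-2}\ln\lambda .\tag{23}$$

The norm involves one extra derivative and polynomial weights. Neither changes the estimates, because every term is smooth and decays rapidly in $\mathbf x_\perp$.

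The operator $A_k$ follows from Eq. (3) on replacing $\mathbf k$ by $\mathbf k+\mathbf p$, with $\mathbf p$ acting on everything to its right. The function $\tilde U$ is bounded and is smooth away from the origin, and $k\ne0$. Hence $\tilde U(\mathbf k+\mathbf p,\mathbf p_\perp)$ differs from its second-order Taylor polynomial in $\mathbf p$ by at most $C|\mathbf p|^3$, for all $\mathbf p$ and $\mathbf p_\perp$. By Parseval's identity the nonlocal remainder is bounded in norm by third derivatives. Two kinds of term can now be discarded.

- Terms with three or more derivatives on $F$ are $O(\Delta^{-1}\ell^{-3}\langle s\rangle^{-5})$, which is small by Eq. (18).
- Derivatives falling on $\psi$, $Q$ or $\phi$ supply a factor $O(R/\lambda+\lambda^{-2})$, by (i). These terms are $O[(s/\ell+\ell^{-2})\langle s\rangle^{-2}]$, which is also small.

In the remaining terms $\mathbf p$ acts only on $F$. Differentiating $\mathcal A\phi=w\phi$ once and twice in $\mathbf k$, we obtain, up to small terms,

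$$\begin{aligned}(A_k-\xi)\Psi_1={}&\frac{\phi}{\Delta}\Big[w-\xi+w_ap_a+\tfrac12w_{ab}p_ap_b\Big]F\\&+\frac1\Delta\Big[(w-\xi)\big(\phi_ap_a+\tfrac12\phi_{ab}p_ap_b\big)+w_a\phi_bp_ap_b\Big]F .\end{aligned}\tag{24}$$

Here $w-\xi=O(\Delta\langle s\rangle^2)$ and $w_a=O(|w'|+\Delta s^2)$, so the second line is small by Eqs. (18) and (21).

In the first line, setting $\mathbf R=0$ in $w_a$ and $w_{ab}$ costs $O(\ell^{-1}s^2\langle s\rangle^{-3})$, which is small. The matrix $w_{ab}$ then has eigenvalue $w''$ along $\mathbf k$ and, in a pancake, $w'/k$ across it. By (iii) it differs from $\alpha\hat k_a\hat k_b$ by $O(|w'|)$. This costs $O(|w'|\Delta^{-1}\ell^{-2}\langle s\rangle^{-4})$, again small. The same estimate allows $\alpha=0$ when $|w'|\ge c$. We are left with

$$\phi\,(\tilde W+T-\zeta)F=\phi\Big[1+(\tilde W-W)F_1+T(\tilde F_0-F_0)\Big],\tag{25}$$

where we used $(W-\zeta)F_1+T(F_0+F_1)=0$. The last two terms are $O(\Delta\langle s\rangle^{-1})$ by Eqs. (20) and (21), and hence small. So $(A_k-\xi)\Psi_1$ equals $\phi$ up to small terms.

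The fourth step deals with the higher bands and the rest of the cloud. For $R\le R_0/2$, the function $\psi-\phi$ has no component in the lowest band. For larger $R$, the whole local spectrum lies a fixed distance above $w_0$. The resolvent in $\Psi_2$ is therefore bounded independently of $\lambda$ on its argument, and

$$(A_k-\xi)\Psi_2=\psi-\phi+(A_k-\mathcal A)\Psi_2 .\tag{26}$$

Every term of $A_k-\mathcal A$ contains a factor $\mathbf p$, or the difference $\tilde U(\mathbf k+\mathbf p,\mathbf p_\perp)-\tilde U(\mathbf k,\mathbf p_\perp)$, which is bounded by $C|\mathbf p|$. Using $\partial(\mathcal A-\xi)^{-1}=-(\mathcal A-\xi)^{-1}(\partial\mathcal A)(\mathcal A-\xi)^{-1}$, each such derivative lands on $\psi$, $Q$ or $\chi$. By (i) and (ii), the last term of Eq. (26) has squared norm $O(\lambda^{d-2}\ln\lambda)$. This obeys the bound (23), since $d\le2$ and $\ell\le C\lambda$. Equation (17) now gives

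$$\big\|(A_k-\xi)^{-1}\psi-\Psi\big\|\le C\Delta^{-1}\ell^{\,d/2-1}\sqrt{\ln\lambda}.\tag{27}$$

The last step is to evaluate the norm of the trial function:

$$\|\Psi\|^2=Z\,\frac{\ell^d}{\Delta^2}\left[\int|F_*|^2\,d^ds+O\!\left(\frac{\ln\lambda}{\ell}\right)\right].\tag{28}$$

Inside the bracket, terms containing $\mathbf p$ contribute $O(1/\ell)$. The variation of $\phi$ with $\mathbf R$, the difference $F-F_*$, and the cross term with $\Psi_2$ each contribute $O(\Delta\int\langle s\rangle^{-2}d^ds)=O(\Delta\ln\lambda)$. The tail of $F_*$ outside the core and $\|\Psi_2\|^2=O(N)$ contribute $O(\Delta^{2-d/2})$. All are within the stated error, by Eq. (18).

The integral of $|F_*|^2$ is bounded below because of the $s^{-2}$ tail. Moreover, the constant function is the momentum eigenstate $(2\pi)^{d/2}|\mathbf p=0\rangle$, so

$$\frac{\ell^d}{\Delta^2}\int|F_*|^2d^ds=\int d^dr\,\big|(H-\Delta\zeta)^{-1}1\big|^2=\int\frac{\mathcal D(E)\,dE}{|E-\Delta\zeta|^2}.$$

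Combining this with Eqs. (27) and (28) establishes Eq. (9). No step divides by $w_0$, which is why the estimate persists as the gap closes.

Equation (9) does not resolve the individual modes within a rung of a pancake. We describe these by first-order degenerate perturbation theory, for which we claim no error bound, and we ignore the narrow avoided crossings with phonons found in Ref. [11].

Take a small anisotropy $\eta=(\omega_y-\omega_x)/\omega_x=O(1/\lambda)$, so that $K_1=\bar K(1-\eta\cos2\theta)$. In momentum space $\mathbf r=i\nabla_{\mathbf k}$, and the lowest rung consists of the states $Y_0(k-k_r)\Phi(\theta)/\sqrt{k_r}$. If $\eta$ and angular derivatives are neglected, all $\Phi$ are degenerate. The leading angular terms of $\frac12\mathbf r\cdot K\mathbf r$ are $-(\bar K/2k_r^2)\partial_\theta^2$ and $-\frac12\eta\bar Kr_1^2\cos2\theta$, where $\langle r_1^2\rangle=l_*^2/2$. Both are $O(\lambda^{-2})$, well below the rung spacing. They give the Mathieu equation

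$$-\Phi''-2\beta\cos(2\theta)\,\Phi=\Lambda\Phi,\qquad\beta=\tfrac14\eta\,(k_rl_*)^2 .\tag{29}$$

A normalized periodic solution has $\omega^2={\rm const}+\bar K\Lambda/2k_r^2$ and weight $(2\pi)^2|Y_0(k-k_r)\Phi(\theta)|^2/k_r$ in $\mathcal D$. At $\beta=0$ we recover the angular spectrum of Ref. [10]. For $\beta\gtrsim1$ the softest roton, and with it the Bragg weight, is pinned along the weak axis. This is consistent with the linear rotons found numerically in Ref. [12], and it predicts how they form under tight confinement.

To connect with experiments we restore units in the Airy width,

$$\Gamma=\frac12\left(\frac{m\,v_g^2\,\omega_\theta^2\,|\partial_\mu\epsilon|}{\hbar}\right)^{1/3},\tag{30}$$

where $\epsilon$ is now the excitation energy and $v_g$ its group velocity. Since $\Gamma/\omega_x\propto\lambda^{1/3}$, at large $\lambda$ the fringes can be resolved by a pulse shorter than the weak trap period. The ladder needs a pulse comparable to that period, which is longer than the pulses of Ref. [3]. The values $k_r\approx1.25/a_z$ and $l_*\approx7.6\,a_z$ quoted in Ref. [10] for erbium at $\lambda=30$, with $a_z$ the axial oscillator length, give $\beta\approx23\eta$. An anisotropy of about 4% is thus enough to pin the roton. A Lee-Huang-Yang correction only adds local terms to Eqs. (2)–(4), so Eq. (9) still holds with the modified band, provided (i)–(iii) do. Our results are asymptotic, and we have not tested their accuracy numerically at finite $\lambda$.

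In summary, we have obtained the Bragg line shape at the roton edge of a trapped dipolar BEC, with an error bound that holds as the roton softens to zero energy. One formula covers round, triaxial and cigar traps, and it connects the Airy fringes on the slopes of the dispersion to the ladder at its minimum. It also shows how to recover the uniform-gas dispersion and roton gap from trapped spectra. Thermal broadening of the ladder and the line shapes of biconcave condensates remain to be studied.

**References**

[1] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[2] L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018).

[3] D. Petter *et al.*, Phys. Rev. Lett. **122**, 183401 (2019).

[4] J. Hertkorn *et al.*, Phys. Rev. X **11**, 011037 (2021); J.-N. Schmidt *et al.*, Phys. Rev. Lett. **126**, 193002 (2021).

[5] J. Kalia *et al.*, arXiv:2611.27976 (2026).

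[6] P. B. Blakie, D. Baillie, and R. N. Bisset, Phys. Rev. A **86**, 021604(R) (2012).

[7] F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A **61**, 063608 (2000).

[8] D. Baillie and P. B. Blakie, New J. Phys. **17**, 033028 (2015).

[9] P. B. Blakie, D. Baillie, and S. Pal, Commun. Theor. Phys. **72**, 085501 (2020).

[10] M. Jona-Lasinio, K. Łakomy, and L. Santos, Phys. Rev. A **88**, 013619 (2013).

[11] R. N. Bisset, D. Baillie, and P. B. Blakie, Phys. Rev. A **88**, 043606 (2013).

[12] A. D. Martin and P. B. Blakie, Phys. Rev. A **86**, 053623 (2012).

[13] G. Panati, H. Spohn, and S. Teufel, Adv. Theor. Math. Phys. **7**, 145 (2003).

[14] W. Franz, Z. Naturforsch. A **13**, 484 (1958); L. V. Keldysh, Sov. Phys. JETP **7**, 788 (1958).

[15] B. Hüpper and B. Eckhardt, Phys. Rev. A **57**, 1536 (1998).

[16] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

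[17] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. **98**, 030406 (2007).
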